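\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\HH{\mathbb{H}}
\newcommand\II{\mathbb{I}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\cl{\operatorname{cl}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\preim{^\gets}
\newcommand\pt[1]{\langle#1\rangle}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\CH{\mathsf{CH}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}{Question}

\begin{document}

\title[An $F$-space from a plank]
      {A zero-dimensional $F$-space from a plank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short construction, in $\ZFC$, of a zero-dimensional $F$-space
that is not strongly zero-dimensional.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give a simple proof of a theorem of Dow and
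Hart~\cite{DH}: there is a zero-dimensional $F$-space whose \v{C}ech-Stone
compactification is not zero-dimensional.
Their example settled a question from the 1980s; it is the only construction
that we know of, and it is the one quoted in the problem list~\cite{HvM}.

Dow and Hart start from an ordered continuum with a special dense set of
cardinality~$\aleph_2$ and split points in it to get an $\omega_2$-sequence of
zero-dimensional compacta.
They multiply each of these by~$\omega$, pass to \v{C}ech-Stone remainders,
and assemble the remainders by means of a perfect quotient map.
The Pressing-Down Lemma and an analysis of the fibers of that map then show that
a one-dimensional compact $F$-space appears at the end of the sequence.

We keep their guiding idea, which they trace back to Dowker~\cite{Dowker}:
make every continuous function eventually constant in one direction, so that
a space that is not zero-dimensional appears at infinity.
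But we dispense with all the steps listed above.
Our example is the product of a plank and a connected compact $F$-space~$K$,
with a finer topology.
Each point on the top edge of the plank takes care of one ultrafilter on~$K$.
A single ultrafilter is too little to destroy zero-dimensionality, whereas all
of them together determine the topology of~$K$.
The structure of~$K$ plays no role, and the verification comes down to taking
suprema of small sets of ordinals.

The ingredients are classical.
The argument with two edges of different lengths is the one used for the
Tychonoff plank \cite[8.20]{GJ}, planks made of $P$-spaces go back to Gillman
and Henriksen \cite{GH54,GH56}, and the spaces determined by one ultrafilter
are folklore, compare~\cite[4M]{GJ}.

Section~\ref{sec.prelim} contains the definitions and a lemma about
ultrafilters, and Section~\ref{sec.construct} contains the example.
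In Section~\ref{sec.variations}, which is not needed for the main theorem, we
recover the variations from~\cite{DH} (local compactness, prescribed covering
dimension, indecomposable remainder) from one general statement.
The price for the simplicity is size: our space is much larger than that of
Dow and Hart.

\section{Preliminaries}\label{sec.prelim}

A $T_1$-space is \emph{zero-dimensional} if it has a base of clopen sets;
such a space is Tychonoff.
A Tychonoff space~$X$ is \emph{strongly zero-dimensional} if whenever
$A$ and~$B$ are completely separated in~$X$ some clopen set contains~$A$ and
misses~$B$; equivalently, if $\beta X$ is zero-dimensional
\cite[Section~6.2]{Eng}.
It is an \emph{$F$-space} if every continuous $f:X\to\R$ can be written
as $f=k\cdot|f|$ with $k:X\to\R$ continuous \cite[14.25]{GJ}.
Compact spaces are assumed to be Hausdorff, and $Y^*=\beta Y\setminus Y$.

The main theorem relies on just one result from the literature, due to Gillman
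and Henriksen~\cite{GH56}:
\emph{there is a connected compact $F$-space with more than one point},
namely~$\HH^*$, where $\HH=[0,\infty)$; see also~\cite[14.27]{GJ}.

\bigskip
Let $K$ be a compact space, let $u$ be an ultrafilter on the set~$K$, and
let $x_u$ be its limit.
We write $K_u$ for the set~$K$ with the topology in which $U$~is open iff
$x_u\notin U$ or $U\in u$.
Since $u$~converges to~$x_u$ this topology is finer than that of~$K$.
It is zero-dimensional, because the points other than~$x_u$ are isolated and
every open set that contains~$x_u$ is closed.

\begin{lemma}\label{lemma.ultra}
Let $h:K\to\R$ be a function.
\begin{enumerate}
\item[(a)] If $h$ is continuous on~$K_u$ then $h=s\cdot|h|$ for some continuous
           $s:K_u\to\{-1,0,1\}$.
\item[(b)] If $h$ is continuous on~$K_u$ for every~$u$ then it is continuous
           on~$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
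(a) Take $i\in\{-1,0,1\}$ such that $U=\{x:\sgn h(x)=i\}$ belongs to~$u$.
Let $s(x_u)=i$, and $s(x)=\sgn h(x)$ otherwise.
Then $s$~is constant on the neighbourhood $U\cup\{x_u\}$ of~$x_u$, and hence
continuous.
If $h(x_u)\neq0$ then $\{x:\sgn h(x)=\sgn h(x_u)\}$ is a neighbourhood of~$x_u$,
so it belongs to~$u$ and $i=\sgn h(x_u)$.
Thus $h=s\cdot|h|$.

(b) If a set $O$ is not open in~$K$ then some ultrafilter~$u$ that contains
$K\setminus O$ converges to a point of~$O$, and then $O$~is not open in~$K_u$.
Apply this to the preimages under~$h$ of open sets.
\end{proof}

\section{The example}\label{sec.construct}

\begin{theorem}[Dow and Hart]\label{thm.main}
There is a zero-dimensional $F$-space that is not strongly zero-dimensional.
\end{theorem}

Let $K$ be a nonempty compact $F$-space; in the last step of the proof we shall
take $K=\HH^*$.
Let $\kappa$ be a regular uncountable cardinal that is larger than the number
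of ultrafilters on~$K$, hence larger than~$|K|$, and let $\lambda=\kappa^+$.
List the ultrafilters on~$K$ as $\pt{u_\alpha:\alpha<\kappa}$ so that each one
occurs cofinally often, and abbreviate $K_{u_\alpha}$ by~$K_\alpha$.

\subsection*{The plank}
In both $\kappa+1$ and $\lambda+1$ we let the last point keep its usual
neighbourhoods and we isolate all other points.
As $\kappa$ and~$\lambda$ have uncountable cofinality, a continuous real-valued
function on either space is constant on a neighbourhood of the last point.
Our plank is
$$
T=\bigl((\kappa+1)\times(\lambda+1)\bigr)\setminus\{\pt{\kappa,\lambda}\}.
$$
It is covered by the clopen sets $\{\alpha\}\times(\lambda+1)$ and
$(\kappa+1)\times\{\beta\}$, where $\alpha<\kappa$ and $\beta<\lambda$.
So $T$~is zero-dimensional, and continuous real-valued functions on~$T$ are
locally constant.
The top edge $E=\kappa\times\{\lambda\}$ is closed in~$T$, and for
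$\gamma<\kappa$ and $\delta<\lambda$ the \emph{corner}
$$
C(\gamma,\delta)=\{\pt{\alpha,\beta}\in T:
                   \alpha\ge\gamma\text{ and }\beta\ge\delta\}
$$
is clopen.

\subsection*{The topology}
The underlying set of our space~$X$ is $T\times K$.
We declare a subset~$O$ to be open if
\begin{itemize}
\item $\{t:\pt{t,x}\in O\}$ is open in~$T$ for every $x\in K$, and
\item $\{x:\pt{\alpha,\lambda,x}\in O\}$ is open in~$K_\alpha$ for every
      $\alpha<\kappa$.
\end{itemize}
Thus a function $f$ on~$X$ is continuous iff every $f(\cdot,\cdot,x)$ is
continuous on~$T$ and every $f(\alpha,\lambda,\cdot)$ is continuous
on~$K_\alpha$.
The topology is finer than the product topology, so $X$~is Hausdorff and the
projection $\pi:X\to K$ is continuous.

\subsection*{Zero-dimensionality}
By definition $V\times U$ is clopen in~$X$ if $V$~is clopen in~$T$ and
$U$~is clopen in~$K_\alpha$ whenever $\pt{\alpha,\lambda}\in V$.
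These sets form a base.
Indeed, let $O$ be open and $\pt{t,x}\in O$.
If $t\notin E$ then let $U=\{x\}$ and take a clopen neighbourhood~$V$ of~$t$
that misses~$E$ and satisfies $V\times U\subseteq O$.
If $t=\pt{\alpha,\lambda}$ then take a clopen neighbourhood~$U$ of~$x$
in~$K_\alpha$ with $\{t\}\times U\subseteq O$.
For each $y\in U$ there is $\delta_y<\lambda$ such that
$\{\alpha\}\times[\delta_y,\lambda]\times\{y\}\subseteq O$.
As $|U|<\lambda$ the supremum~$\delta$ of the~$\delta_y$ is below~$\lambda$, and
$V=\{\alpha\}\times[\delta,\lambda]$ is as required.

\subsection*{Continuous functions}
The next lemma says that on some corner a continuous function is just a
continuous function on~$K$.

\begin{lemma}\label{lemma.corner}
Let $f:X\to\R$ be continuous.
There are $\gamma<\kappa$, $\delta<\lambda$, and functions $f_\alpha:K\to\R$,
for $\alpha\le\kappa$, such that
\begin{enumerate}
\item $f(\alpha,\beta,x)=f_\alpha(x)$ whenever $\pt{\alpha,\beta,x}\in X$
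      and $\beta\ge\delta$;
\item $f_\alpha=f_\kappa$ whenever $\alpha\ge\gamma$;
\item $f_\alpha$ is continuous on~$K_\alpha$ for $\alpha<\kappa$, and
      $f_\kappa$~is continuous on~$K$.
\end{enumerate}
In particular $f=f_\kappa\circ\pi$ on $C(\gamma,\delta)\times K$.
\end{lemma}

\begin{proof}
For $\alpha<\kappa$ and $x\in K$ the function $f(\alpha,\cdot,x)$ is constant on
an interval $[\delta,\lambda]$ with $\delta<\lambda$.
There are only $\kappa$~many pairs $\pt{\alpha,x}$, so one~$\delta$ works for
all of them.
Define $f_\alpha(x)=f(\alpha,\delta,x)$ for $\alpha\le\kappa$.
Then (1) holds for $\alpha<\kappa$, and hence by continuity for $\alpha=\kappa$.

Likewise, for $x\in K$ the function $f(\cdot,\delta,x)$ is constant on an
interval $[\gamma,\kappa]$ with $\gamma<\kappa$.
As $|K|<\kappa$ one~$\gamma$ works for all~$x$, and this gives~(2).

If $\alpha<\kappa$ then $f_\alpha=f(\alpha,\lambda,\cdot)$ is continuous
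on~$K_\alpha$.
Every ultrafilter~$u$ is equal to~$u_\alpha$ for some $\alpha\ge\gamma$, so
by~(2) the function~$f_\kappa$ is continuous on every~$K_u$.
By Lemma~\ref{lemma.ultra}(b) it is continuous on~$K$.
\end{proof}

\subsection*{$X$ is an $F$-space}
Let $f:X\to\R$ be continuous and apply Lemma~\ref{lemma.corner}.
Because $K$~is an $F$-space there is a continuous $k_\kappa:K\to\R$ with
$f_\kappa=k_\kappa\cdot|f_\kappa|$.
For $\gamma\le\alpha<\kappa$ let $k_\alpha=k_\kappa$.
For $\alpha<\gamma$ use Lemma~\ref{lemma.ultra}(a) to get a continuous
$k_\alpha:K_\alpha\to\{-1,0,1\}$ with $f_\alpha=k_\alpha\cdot|f_\alpha|$.
Now define
$$
k(\alpha,\beta,x)=
\begin{cases}
\sgn f(\alpha,\beta,x)&\text{if }\beta<\delta,\\
k_\alpha(x)           &\text{if }\beta\ge\delta.
\end{cases}
$$
Then $f=k\cdot|f|$, and each $k(\alpha,\lambda,\cdot)=k_\alpha$ is continuous
on~$K_\alpha$.
It remains to see that each $k(\cdot,\cdot,x)$ is continuous on~$T$.
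On the open set $(\kappa+1)\times\delta$ it is locally constant, because
$f(\cdot,\cdot,x)$ is.
The rest of~$T$ is the union of the open sets $C(\gamma,\delta)$ and
$\{\alpha\}\times[\delta,\lambda]$, for $\alpha<\gamma$, and on each of these
it is constant.

\subsection*{$X$ is not strongly zero-dimensional}
Now let $K=\HH^*$ and take distinct points $p$ and~$q$ in~$K$.
Since $\pi$~is continuous, $T\times\{p\}$ and $T\times\{q\}$ are completely
separated in~$X$.
Let $f:X\to\{0,1\}$ be the characteristic function of a clopen set.
The function~$f_\kappa$ from Lemma~\ref{lemma.corner} maps the connected
space~$K$ continuously into~$\{0,1\}$, so it is constant, and
$f(\kappa,\delta,p)=f(\kappa,\delta,q)$.
Hence no clopen set contains $T\times\{p\}$ and misses $T\times\{q\}$.
This completes the proof of Theorem~\ref{thm.main}.

\section{Variations and a question}\label{sec.variations}

We return to an arbitrary nonempty compact $F$-space~$K$ and the space~$X$
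built from it.
As in~\cite{DH}, $\dim$ is the covering dimension of Tychonoff spaces, which
satisfies $\dim Y=\dim\beta Y$ \cite[Theorem~7.1.17]{Eng}.

\begin{theorem}\label{thm.remainder}
For every nonempty compact $F$-space~$K$ there is a locally compact
zero-dimensional $F$-space~$Z$ such that $Z^*$ is homeomorphic to~$K$
and $\dim Z=\dim K$.
\end{theorem}

The next two subsections contain the proof.

\subsection*{Local compactness}
Let $\mathcal W$ be the family of closures in~$\beta X$ of the sets
$C(\gamma,\delta)\times K$.
It is a downward directed family of clopen sets, and its intersection~$N$ is
disjoint from~$X$.
We let $Z=\beta X\setminus N$.
From $X\subseteq Z\subseteq\beta X$ we get $\beta Z=\beta X$ and $Z^*=N$.
A space is an $F$-space iff its \v{C}ech-Stone compactification is one
\cite[14.25]{GJ}, so $Z$~is an $F$-space.

The extension $\beta\pi:\beta X\to K$ maps every member of~$\mathcal W$ onto~$K$,
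so by compactness it maps $N$ onto~$K$.
By Lemma~\ref{lemma.corner} every continuous real-valued function on~$\beta X$
agrees with a function of the form $g\circ\beta\pi$ on a member
of~$\mathcal W$, and hence on~$N$.
So $\beta\pi$~is injective on~$N$, and it maps $N$ homeomorphically onto~$K$.

Next let $W\in\mathcal W$; we claim that the compact open set
$\beta X\setminus W$ is zero-dimensional.
Given disjoint closed subsets $A$ and~$B$ of it, take a continuous
$h:\beta X\to\R$ that is $1$ on~$A$, $-1$ on~$B$, and $0$ on~$W$, and let $f$ be
its restriction to~$X$.
Any two corners meet, so $f_\kappa=0$, and in the proof that $X$~is an $F$-space
we can take $k_\kappa=0$.
The resulting function~$k$ has its values in $\{-1,0,1\}$, and
$h=\beta k\cdot|h|$.
Thus $\{z:\beta k(z)=1\}$ is a clopen set that contains~$A$ and misses~$B$.

The sets $\beta X\setminus W$ cover~$Z$, so $Z$~is locally compact and
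zero-dimensional.

\subsection*{Covering dimension}
We have $\dim Z=\dim\beta X\ge\dim N=\dim K$.
For the converse assume $\dim K=n<\infty$ and let $\{U_i:i<m\}$ be an open cover
of~$\beta X$.
Take a cover $\{V_i:i<m\}$ of~$N$ by relatively open sets, with
$V_i\subseteq U_i$, such that no point is in more than $n+1$ of them.
Let $r:\beta X\to N$ be the retraction obtained by composing $\beta\pi$ with the
inverse of its restriction to~$N$.
The open sets $U_i\cap r\preim[V_i]$ cover~$N$, so they cover some
$W\in\mathcal W$.
Their intersections with~$W$, together with a sufficiently fine finite clopen
partition of $\beta X\setminus W$, form an open refinement of $\{U_i:i<m\}$ in
which no point is in more than $n+1$ sets.
Hence $\dim\beta X\le n$, and Theorem~\ref{thm.remainder} is proved.

\subsection*{Choosing $K$}
With $K=\HH^*$ the remainder of~$Z$ is an indecomposable continuum, see
\cite[Section~4]{Hart}.
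In~\cite{DH} this particular continuum is obtained from the negation of~$\CH$,
and a similar one in~$\ZFC$.

To get covering dimension $n\ge1$ let $\II=[0,1]$ and $K=(\omega\times\II^n)^*$.
This is a compact $F$-space, as is the remainder of every locally compact
$\sigma$-compact space \cite[14.27]{GJ}.
We recall the standard proof that $\dim K=n$.
First, $\dim K\le\dim\beta(\omega\times\II^n)=n$.
Let $S$ be the boundary of~$\II^n$ and let
$\rho:\beta(\omega\times\II^n)\to\II^n$ extend the projection.
If $\dim K<n$ then every continuous map from a closed subset of~$K$ into the
$(n-1)$-sphere~$S$ extends over~$K$ \cite[Section~3.2]{EngDim}.
So the restriction of~$\rho$ to $\rho\preim[S]$ extends to a continuous map from
$K\cup\rho\preim[S]$ into~$S$, and then to a neighbourhood of that closed set.
This neighbourhood contains $\{m\}\times\II^n$ for some~$m$, and we obtain a
retraction of~$\II^n$ onto~$S$, which is impossible.

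Finally, $K=(\omega\times\II^\omega)^*$ contains copies of all these spaces and
yields an example of infinite covering dimension.

\subsection*{A question}
The examples in~\cite{DH} have weight~$\aleph_2^{\aleph_0}$, whereas our
space~$X$ has $\lambda$~many isolated points.
So our construction says nothing about the questions in~\cite{DH} on subspaces
of~$\N^*$ and on $F$-spaces of weight~$\aleph_1$.
We do not know whether the generality of Theorem~\ref{thm.remainder} can be
combined with the economy of~\cite{DH}.

\begin{question}
Can the space~$Z$ in Theorem~\ref{thm.remainder} always be chosen to have weight
at most $\aleph_2\cdot w(K)^{\aleph_0}$?
\end{question}

\end{document}
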